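\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Para}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\PT}{\textsc{PTime}}
\newcommand{\EXPT}{\textsc{ExpTime}}
\newcommand{\LS}{(\textsc{LimAvg};\textsc{Sum}^+)}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Clip}{\mathsf{Clip}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\Double}{\mathsf{Double}}
\newcommand{\Half}{\mathsf{Half}}
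\newcommand{\exit}{\mathsf{exit}}

\title{Synthesis from Nested Weighted Limit-Average Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nested weighted automata (NWA) express quantitative properties, such as average response time, that are beyond weighted automata. We study their synthesis problem, in which a system minimises the value of a deterministic NWA against an adversarial environment. The master automaton takes the limit average, and the slave automata sum non-negative weights. We show that this problem is undecidable, and that the optimal value cannot even be approximated within a constant factor. This holds for one fixed specification: the average response time for ten types of requests, each measured by its own clock.

The difficulty comes from slave automata that wait without collecting weight. When their number is bounded, we compute the exact value and optimal strategies. The problem is then \EXPT-complete, and polynomial for a fixed specification and bound. This covers every NWA of bounded width with non-negative weights. It also covers the ordinary average response time with any number of request types, whose width is unbounded. As a consequence, the accumulated waiting time in request-response games can be minimised in exponential time; the earlier bound was doubly exponential.
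\end{abstract}

\section{Introduction}

\para{From verification to synthesis.}
Quantitative verification asks how well a given system performs. Quantitative synthesis asks for the system that performs best against all behaviours of its environment~\cite{BCHJ09}. If the specification is a deterministic limit-average automaton, synthesis amounts to solving a mean-payoff game. Such automata have a bounded range of values, so they cannot measure how long requests wait on average.

\para{Nested weighted automata.}
Chatterjee, Henzinger and Otop introduced \emph{nested weighted automata} (NWA) for properties of this kind~\cite{nested}. A master automaton reads an infinite word and launches slave automata. Each slave reads a finite factor and returns a number, and the master aggregates these numbers. The basic class is $\LS$: slaves add up non-negative weights, and the master takes the long-run average. In~\cite{width} the same authors bound the \emph{width}, which is the number of simultaneously active slaves. They show that for constant width, emptiness is no harder than for weighted automata.

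\para{The synthesis question.}
Emptiness and universality are one-player questions. In synthesis, a system and an environment produce the word together, and the system wants its value to be small. We ask whether the best value that the system can guarantee is computable, or at least approximable. We consider deterministic automata, because for non-deterministic ones the threshold problem is undecidable even without nesting~\cite{DDGRT10,HPPR18}.

\para{The gap.}
To our knowledge, such games have been solved only for two particular objectives. The average response time for a single type of request can be optimised in polynomial time~\cite{art}. The accumulated waiting time for several types of requests can be optimised in doubly exponential time~\cite{HTWZ15}. For $\LS$-automata in general, decidability was not known. The obstacle is that the game has infinitely many states, since the cost of a step depends on how many slaves are active.

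\para{NWA with bounded idle width.}
We find that the relevant parameter is the number of active slaves that collect no weight. A game has \emph{idle width} $k$ if at most $k$ slaves stay active through any $k$ consecutive steps without collecting weight. Width $k$ implies idle width $k$. The converse fails: the average response time has unbounded width and idle width~$1$.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Deterministic $\LS$-automata & Emptiness & Synthesis\\
\hline
constant width, unary weights & \PT & \textbf{PTime}\\
bounded width & \textsc{PSpace}-c. & \textbf{ExpTime-c.}\\
bounded idle width & \textsc{ExpSpace} & \textbf{ExpTime-c.}\\
 & & \textbf{PTime for a fixed NWA}\\
unrestricted & \textsc{ExpSpace} & \textbf{Undecidable and inapproximable,}\\
 & & \textbf{even for a fixed NWA}\\
\hline
\end{tabular}
\caption{The emptiness bounds are those listed in~\cite{width}. The bold entries are proved here. The bound for a fixed NWA assumes that the idle width is given in unary.}
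\label{tab}
\end{table}

\para{Our contributions.} Table~\ref{tab} gives a summary.
\begin{enumerate}
\item \emph{Bounded idle width.} The value is rational or infinite, both players have optimal strategies, and the value is computable. The threshold problem is \EXPT-complete, and it is in \PT{} when the slave automata are fixed (Theorem~\ref{th:pos}).
\item \emph{Request-response games.} Strategies that minimise the accumulated waiting time can be computed in singly exponential time (Corollary~\ref{c:rr}).
\item \emph{Unbounded idle width.} For one fixed and natural NWA, no algorithm approximates the value within any constant factor (Theorem~\ref{th:neg}). In particular, synthesis from $\LS$-automata is undecidable.
\end{enumerate}

\para{Technical contributions.}
\begin{enumerate}
\item \emph{Bounding the width of optimal play.} We truncate the number of slaves at $K$ and study an energy game. Its credit function takes values in a few intervals, each of length linear in $K$. Building up $K$ slaves would push the credit through more values than these intervals can hold.
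\item \emph{Comparisons at every scale.} A limit average overlooks quantities that are small compared with the elapsed time. We let the environment repeat a comparison as often as it likes. This enforces lower bounds on numbers of pending requests at every scale, up to a constant factor.
\item \emph{Computing with noise.} We store a counter as the height of a tower of exponentials. A constant-factor error then has a vanishing effect, while a wrong zero test costs whole levels. The resulting gap does not depend on the length of the simulated computation.
\end{enumerate}

\para{Related works.}
NWA with backward-walking slaves are studied in~\cite{bidir}, and tool support for NWA is described in~\cite{quak}. Neither work considers games. Bounding the number of active slaves is the approach to emptiness in~\cite{nested}, and bounding waiting times is the approach of~\cite{HTWZ15}. Our algorithm follows that plan with a different argument for the bound. Alternating between a quantitative strategy and an attractor is standard for mean-payoff parity games~\cite{CHJ05}. Velner~\cite{Velner15} proved undecidability for Boolean combinations of mean-payoff conditions, with a gap that shrinks as the simulated computation grows. From the theory of lossy counter machines we take two ideas: a conserved budget that exposes cheating~\cite{DFS98,Mayr03}, and the weak computation of a fast-growing function together with its inverse~\cite{Schn10}.

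\section{Preliminaries}

\subsection{Words and games}

\Para{Arenas.}
An \emph{arena} is a finite directed multigraph with an initial vertex. Every vertex has an outgoing edge and belongs to one of two players, Min (the system) and Max (the environment). The owner of the current vertex picks the next edge, and the resulting infinite path from the initial vertex is a \emph{play}. If the edges carry letters, a play spells an infinite word. A \emph{strategy} picks edges as a function of the path so far. It is \emph{positional} if it depends only on the current vertex, and \emph{finite-memory} if a finite automaton computes it.

We use the standard facts that reachability and B\"uchi games are positionally determined and solvable in polynomial time. A player who can force a visit to a set can do so within as many steps as there are vertices.

\Para{Energy games.}
Let the edges have rational weights $g$. The \emph{credit} $h(x)\in[0,\infty]$ of a vertex $x$ is the least number for which Min has a strategy from $x$ under which every finite path has weight at most $h(x)$.

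\begin{fact}[\cite{BFLMS08,BCDGR11}]\label{f:energy}
Min has a positional strategy $\sigma$ such that $h(x)\ge g(e)+h(x')$ for every edge $e$ from $x$ to $x'$ that is consistent with $\sigma$. If $h(x)=\infty$, then Max has a positional strategy under which all cycles reachable from $x$ have positive weight. For integer weights, $h$ and $\sigma$ are computable in time polynomial in the size of the arena and the largest absolute weight.
\end{fact}

\subsection{Nested weighted automata}

We follow~\cite{nested,width}, restricted to the class that we need.

\Para{Syntax.}
A \emph{deterministic $\LS$-automaton} $\A$, from now on an NWA, consists of a \emph{master} and finitely many \emph{slaves}. The master is a deterministic B\"uchi automaton, and each of its transitions names a slave. A slave is a deterministic finite automaton with weights in $\mathbb N$, whose accepting states have no outgoing transitions. Transition functions may be partial. A slave whose initial state is accepting is a \emph{dummy}. We write $m$ for the total number of slave states and $W\ge1$ for a bound on the weights.

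\Para{Semantics.}
Whenever the master takes a transition, the named slave is \emph{invoked} and reads the word from the current letter on. It is \emph{active} until it reaches an accepting state, and it then returns the sum of its weights. The run is \emph{accepting} if the master accepts, every invoked slave reaches an accepting state, and infinitely many non-dummy slaves are invoked. In that case let $v_1,v_2,\dots$ be the values of the non-dummy slaves in order of invocation. The value of the word is
\[ \liminf_{j\to\infty}\ (v_1+\dots+v_j)/j .\]
If the run is not accepting, the value is $\infty$.

\Para{Decision problems.}
The \emph{value} of the game $(G,\A)$ on an arena $G$ is the infimum, over strategies of Min, of the supremum of the values of the resulting words. The \emph{threshold problem} asks, for a given rational $\lambda$, whether Min has a strategy under which every play has value at most~$\lambda$.

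\begin{definition}[Idle width]
A slave is \emph{idle} during a sequence of consecutive steps if it is active both before and after them, and all its transitions in these steps have weight $0$. The game $(G,\A)$ has \emph{idle width} $k\ge1$ if, in every play and as long as the run is defined, at most $k$ slaves are idle during any $k$ consecutive steps.
\end{definition}

If $\A$ has width $k$, then all its games have idle width $k$. If no slave has a cycle of weight $0$, then all its games have idle width $m$. Our algorithm receives a valid $k$ as part of the input.

\section{Examples}

\begin{example}[Several types of requests]\label{ex:art}
Take requests $r_1,\dots,r_p$, grants $g_1,\dots,g_p$ and a blank~$\#$. The master has one state. It invokes the $i$-th slave on $r_i$ and a dummy on the other letters. The $i$-th slave adds $1$ for each letter before the next $g_i$, where it accepts. This NWA computes the average response time over all requests. Its width is unbounded, but all its games have idle width~$1$.
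\end{example}

\begin{example}[Clocks]\label{ex:clocks}
Add letters $t_1,\dots,t_p$, called \emph{ticks}, and let the $i$-th slave count only the letters $t_i$. We call this NWA $\A_p$. It computes the average response time when each type of request has its own clock, which may stand still while the others run. On a word that starts with $r_1^n t_2^n$, there are $n$ slaves that are idle for $n$ steps, so the idle width is in general unbounded. In contrast, suppose that all types share one tick and that every cycle of the arena contains it. Then the idle width is at most the number of vertices.
\end{example}

\begin{example}[Memory]\label{ex:memory}
Use the NWA of Example~\ref{ex:art}. An initial edge labelled $r_2$ leads to a vertex of Min with two loops, labelled $r_1g_1$ and $g_2r_2\#\#\#$. Each loop contains one request. The slaves collect total weight $3$ on the first loop and $4$ on the second. Min must take the second loop infinitely often, since otherwise a slave never terminates. She achieves the value $3$ by taking it more and more rarely. No finite-memory strategy achieves~$3$.
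\end{example}

\section{Our Results}

We first solve games of bounded idle width. We then show that the games of the NWA $\A_{10}$ from Example~\ref{ex:clocks} cannot be solved even approximately.

\subsection{Bounded idle width}

\Para{Proof overview.}
\begin{enumerate}
\item We replace slaves by tokens that pay as they move (Lemma~\ref{l:tokens}).
\item We discard tokens above a bound $K$. This gives a finite game that favours Min, so a win for Max carries over to the true game (Lemma~\ref{l:max}).
\item We show that, for an exponentially large $K$, the energy strategy of Min never causes a token to be discarded (Lemma~\ref{l:key}). This is the main step.
\item Hence a win for Min carries over as well (Lemma~\ref{l:min}).
\end{enumerate}

\Para{Token games.}
A \emph{token game} has an arena with vertex set $S$, all reachable from the initial vertex $s_0$, a set $F\subseteq S$, and $m$ \emph{places}. Each edge $e$ specifies a set of places, a price in $\{0,\dots,W\}$ for every place, a partial map from places to places, and a bit $\iota(e)$. When $e$ is taken, one token is created on each place of the set. Then every token pays the price of its place and moves according to the map, or vanishes if the map is undefined.

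Plays start without tokens. We write $P_t$ for the total payment and $I_t$ for the sum of $\iota$ in the first $t$ steps. A play is \emph{accepting} if it visits $F$ infinitely often. We require the following of every play.
\begin{description}
\item[(T1)] Between any two visits to $F$, some edge has $\iota=1$, and every token present at the first visit vanishes.
\item[(T2)] In any $k$ consecutive steps, at most $k$ of the tokens present before them survive all these steps without paying.
\end{description}

\begin{lemma}\label{l:tokens}
A game $(G,\A)$ of idle width $k$ can be turned into a token game with $m$ places and $|S|=O(3^m|G||\A|)$, in which the players have the same choices until the run of $\A$ blocks. A play is accepting iff the run of $\A$ is accepting. For an accepting play and any time $t$,
\[ P_t\ \le\ v_1+\dots+v_{I_t}\ \le\ P_{t'} ,\]
where $t'$ is the time of the second visit to $F$ after $t$.
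\end{lemma}

\begin{proof}
The places are the slave states, and each active slave is a token. We use the breakpoint construction~\cite{MH84}. A vertex records:
\begin{itemize}
\item a vertex of $G$, whose owner it inherits, and a state of the master;
\item the set of occupied places, and its subset $O$ occupied by tokens that were present at the last earlier visit to $F$;
\item whether, since that visit, the master has seen an accepting state, and whether it has invoked a non-dummy slave.
\end{itemize}
A vertex is in $F$ if $O=\emptyset$ and both events have happened. All components are updated deterministically along the edges of $G$.

An edge that invokes a non-dummy slave creates a token on its initial state and has $\iota=1$. Other edges create nothing and have $\iota=0$. Prices and moves are the weights and transitions of the slaves, and a token vanishes when it reaches an accepting state. An edge on which the master or an active slave blocks destroys all tokens and leads to a sink outside $F$.

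The claim about acceptance and (T1) hold by construction, and (T2) is the definition of idle width. All payments up to time $t$ are made by the first $I_t$ slaves, and these have terminated by time $t'$. This gives the two inequalities.
\end{proof}

\Para{Truncation.}
Fix a token game, and put
\[ \Lambda=2mW|S|^2+1,\qquad T=k(m+\Lambda+1),\qquad D=|S|(T+2)^m,\qquad K=40\,km^2WD^2 .\]
For $L\ge1$, the arena $H_L$ has \emph{states} $(s,n)$ with $s\in S$ and $n\in\{0,\dots,L\}^m$. It follows the token game, but after each step it discards tokens so that no place holds more than $L$. Let $H$ be the part of $H_K$ reachable from $(s_0,0)$, and let $N$ be its number of states. We write $c(e)$ for the payment on an edge of $H$, and $|n|$ for the total number of tokens. Along a path from $(s_0,0)$, the tokens of $H$ form a subset of the true tokens. So $H$ never overestimates payments, and (T2) holds for all paths of $H$.

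Let $\cR$ be the set of fractions in $[0,\Lambda]$ with denominator at most $N$. For $\lambda=a/b\in\cR$ with $b\le N$, give the edges of $H$ the weights
\[ g(e)=c(e)-\lambda\,\iota(e)+\frac1{bN}. \]
Consider a simple cycle with total payment $c$ and $\iota$-sum $i$. It has at most $N$ edges, and $c-\lambda i$ is a multiple of $1/b$. Hence
\begin{equation}\label{e:cycle}
\text{its weight is at most $0$ if and only if } c<\lambda i .
\end{equation}
Every edge satisfies $-\Lambda\le g(e)\le 3mWK$. Moreover,
\begin{equation}\label{e:window}
\text{a path of $k$ edges that ends in $(s,n)$ has weight at least } |n|-T .
\end{equation}
Indeed, at most $km$ of the $|n|$ tokens were created on the path. By (T2), at most $k$ of the others paid nothing. The terms $\lambda\iota(e)$ add up to at most $k\Lambda$.

\Para{Good sets.}
For $U\subseteq S$, turn every state $(s,n)$ of $H$ with $s\notin U$ into a sink with a loop of positive weight. Let $h_U$ be the credit function of the resulting energy game. We call $U$ \emph{$\lambda$-good} if for every $s\in U$:
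\begin{description}
\item[(G1)] from $s$, Min can force a visit to $F$ after at least one step, without leaving $U$;
\item[(G2)] $h_U(s,n)<\infty$ for every state $(s,n)$ of $H$.
\end{description}
Enlarging $U$ preserves both conditions at $s$. So there is a largest $\lambda$-good set $U_\lambda$. It is found by starting from $S$ and deleting vertices that violate a condition until none is left.

\begin{lemma}\label{l:max}
If $s_0\notin U_\lambda$, then Max has a strategy under which every accepting play satisfies $\liminf P_t/I_t\ge\lambda$.
\end{lemma}

\begin{proof}
Say that Max wins a play if it is not accepting or satisfies the inequality. In an accepting play, (T1) implies that $I_t\to\infty$ and that every token vanishes. So two plays with a common suffix have the same winner. Let $Z$ be the set of vertices from which Max can force a win. This does not depend on how the vertex was reached. It suffices to show that $U=S\setminus Z$ is $\lambda$-good, because then $s_0\in Z$.

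Suppose that (G1) fails at $s\in U$. Then Max can force the play from $s$ to enter $Z$, or else to avoid $F$ from the next step on. He wins in both cases, which contradicts $s\notin Z$.

Suppose that (G2) fails at $(s,n)$ with $s\in U$. Take a history that leads to $(s,n)$ in $H$. Max continues with the positional strategy of Fact~\ref{f:energy}, and he switches to a winning strategy if the play enters $Z$. If it never does, the continuation splits at every moment into simple cycles of positive weight and a simple path. By~\eqref{e:cycle}, and since $H$ does not overestimate payments, $P_t\ge\lambda I_t-O(1)$. So Max wins, again a contradiction.
\end{proof}

\para{Intuition for the bound on tokens.}
The general bound on credits in an energy game grows with the number of states, and hence with $K^m$. It is too weak to show that $K$ is never reached. We use instead that Min can return to states with few tokens in a time that does not depend on $K$. This pins every credit close to the credit of one of those few states.

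\begin{lemma}\label{l:key}
Let $U$ be $\lambda$-good, and let $\sigma$ be the strategy of Fact~\ref{f:energy} for $h=h_U$. Let $X$ be the set of states of $H$ with vertex in $U$. Let $B\subseteq X$ consist of the states with at most $T$ tokens on each place. Every path that starts in $X$ and follows $\sigma$ has these properties:
\begin{enumerate}
\item it stays in $X$, and it reaches $B$ within a number of steps that is bounded independently of the path;
\item if it starts with at most $K/2$ tokens, then it always has fewer than $K$ tokens.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of (1).} The credit is finite exactly on $X$, so $\sigma$ stays in $X$. A state of $X\setminus B$ has more than $T$ tokens. By~\eqref{e:window}, as long as the path avoids $B$, the credit drops by at least $1$ every $k$ steps. Since $h$ is non-negative and bounded on $X$, the claim follows.

\textbf{Proof of (2).} We first show that for every $x\in X$ there is $y\in B$ with
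\begin{equation}\label{e:interval}
h(y)-T\ \le\ h(x)\ \le\ h(y)+3mWKD .
\end{equation}
This is trivial for $x\in B$, so let $x\notin B$. Let $Y$ be the set of states at which the $\sigma$-paths from $x$ first enter $B$, and choose $y\in Y$ with maximal credit.

Split a $\sigma$-path from $x$ that first enters $B$ at $y$ into blocks of $k$ edges that end outside $B$, followed by at most $k$ further edges. The blocks have positive weight by~\eqref{e:window}. The remaining edges weigh at least $-k\Lambda\ge-T$ in total. This gives the left inequality.

For the right inequality, note that Min can force a visit to $Y$ from $x$ without leaving $U$. Cutting every place down to $T+1$ tokens maps $H$ to $H_{T+1}$ and commutes with the moves. Each state of $Y$ is the only preimage of its image, because its places hold at most $T$ tokens. So Min can force a visit to $Y$ in $H_{T+1}$, which has $D$ states. She can therefore do so within $D$ steps without leaving $U$, and the same moves work in $H$. Each step weighs at most $3mWK$, and from $Y$ the credit $h(y)$ suffices. As $h(x)$ is the least sufficient credit, \eqref{e:interval} follows.

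We have $|B|\le D$ and $T\le K/4$. So the credits on $X$ lie in at most $D$ intervals, each of length at most $4mWKD$. Such a union contains at most $D(16mWD+1)\le17mWD^2$ numbers that are pairwise at least $K/4$ apart.

Now suppose that a $\sigma$-path climbs from at most $K/2$ tokens to at least $K$ tokens. Consider its part after the last state with at most $K/2$ tokens. A step creates at most $m$ tokens, so this part has at least $K/(2m)$ steps. It thus contains $K/(2mk)=20mWD^2$ consecutive blocks of $k$ steps. By~\eqref{e:window}, each block lowers the credit by at least $K/2-T\ge K/4$. This gives more than $17mWD^2$ credits that are pairwise at least $K/4$ apart, a contradiction.
\end{proof}

\begin{lemma}\label{l:min}
Let $\nu<\lambda$ be consecutive elements of $\cR$, with $s_0\in U_\lambda$. Then Min has a strategy under which every play
\begin{itemize}
\item is accepting and always has fewer than $K$ tokens,
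\item visits $F$ twice within $o(I_t)$ steps after time $t$, and
\item satisfies $\limsup P_t/I_t\le\nu$.
\end{itemize}
For every $\varepsilon>0$, a finite-memory strategy achieves the same with $\nu+\varepsilon$ in place of $\nu$.
\end{lemma}

\begin{proof}
Take $\sigma$ and $B$ from Lemma~\ref{l:key} for $U=U_\lambda$. Min plays in rounds. In round $j$ she follows $\sigma$ for $L_j$ steps, and then further until the state is in $B$. She then uses (G1) to visit $F$ within $|S|$ steps. The round has $L_j+O(1)$ steps.

During the last part of a round there are at most $mT+m|S|\le K/2$ tokens. So every round starts with at most $K/2$ tokens. By Lemma~\ref{l:key} there are always fewer than $K$. Hence no token is ever discarded, and the payments in $H$ are the true ones.

A simple cycle in $X$ that is consistent with $\sigma$ has weight at most $0$. By~\eqref{e:cycle} it satisfies $c<\lambda i$. Thus $1\le i\le N$ and $c/i\in\cR$, which gives $c\le\nu i$. Split the part of each round that follows $\sigma$ into simple cycles and a simple path. At any time $t$ in round $j$ we obtain
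\[ P_t\le\nu I_t+\kappa j \qquad\text{and}\qquad I_t\ge\sum_{j'<j}(L_{j'}/N-1), \]
where $\kappa$ does not depend on the numbers $L_j$. With $L_j=j$ we get $I_t=\Omega(j^2)$, while $F$ is visited twice within $O(j)$ steps. This proves the first claim. A large constant $L_j$ proves the second.
\end{proof}

\Para{The algorithm.}
The input is a token game, for instance the one from Lemma~\ref{l:tokens}.
\begin{enumerate}
\item Solve the B\"uchi game with target $F$. If Max wins, return $\infty$.
\item Build $H$, and compute $U_\lambda$ for every $\lambda\in\cR$.
\item Return the largest $\nu\in\cR$ with $s_0\notin U_\nu$.
\end{enumerate}
We check that $\nu$ exists and is less than $\Lambda$. No cycle has $c<0$, so $U_0=\emptyset$ by~\eqref{e:cycle}. If Min wins the B\"uchi game, she can visit $F$ at least every $|S|$ steps. By (T1), each token then pays in at most $2|S|$ steps. Hence $P_t\le2mW|S|\,t$ and $I_t\ge t/|S|-2$, so $\limsup P_t/I_t<\Lambda$. Lemma~\ref{l:max} now gives $s_0\in U_\Lambda$.

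Thus Lemma~\ref{l:max} applies to $\nu$, and Lemma~\ref{l:min} applies to $\nu$ and its successor in $\cR$. Multiplying by $bN$ makes the weights $g$ integral. By Fact~\ref{f:energy}, the running time is polynomial in the size of $H$, in $\Lambda$, and in the largest payment on an edge. Finally, $N\le|S|(K+1)^m=(2mkW|S|)^{O(m^2)}$.

\Para{Hardness results.}
Take an alternating Turing machine that uses $n$ tape cells and halts within exponentially many steps. Acceptance for such machines is \EXPT-hard~\cite{CKS81}. The arena first emits $n$ letters, which invoke one slave for each cell. It then tracks the control state and the head position. In each step Min announces the scanned symbol, and the owner of the control state picks a transition for it. The emitted letter names the cell, the announced symbol and the written symbol.

The slave of a cell remembers its content and blocks on a false announcement. When the machine accepts, a special letter terminates all slaves and the game restarts. When it rejects, the arena emits blanks forever. All weights are $1$, so the idle width is $1$, and at most $n$ slaves are active in any play. If the machine accepts, the value is below a known exponential bound. Otherwise it is $\infty$.

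\begin{theorem}\label{th:pos}
Let $(G,\A)$ have idle width $k$. Its value is rational or $\infty$, and it is computable in time $(2^m\,|G|\,|\A|\,k\,W)^{O(m^2)}$. Both players have optimal strategies, and Min has $\varepsilon$-optimal finite-memory strategies for all $\varepsilon>0$. The value does not change if $\liminf$ is replaced by $\limsup$ in the semantics. The threshold problem is
\begin{enumerate}
\item[(a)] in \PT{} if $m$ is constant and $k$ and the weights are in unary;
\item[(b)] in \PT{} if the width is constant and the weights are in unary;
\item[(c)] \EXPT-complete in general, with all numbers in binary, and also for bounded width.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the algorithm on the token game of Lemma~\ref{l:tokens}. If it returns $\infty$, then Max can prevent acceptance. Otherwise let $\nu$ be the result.

Lemma~\ref{l:max} and the left inequality of Lemma~\ref{l:tokens} let Max ensure that the lower limit of the averages is at least $\nu$. Under the strategy of Lemma~\ref{l:min}, the payment per step is bounded and $t'-t=o(I_t)$. The right inequality of Lemma~\ref{l:tokens} then gives $v_1+\dots+v_{I_t}\le P_t+o(I_t)$. So Min ensures that the upper limit is at most $\nu$, or at most $\nu+\varepsilon$ with finite memory.

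The time bound gives (a) and membership in (c). For constant width $k$, at most $(m+1)^k$ token vectors are reachable. Then $S$ and $H$ have polynomial size, and each edge pays $O(kW)$, which gives (b). Hardness was shown above.
\end{proof}

\Para{Request-response games.}
Such a game has $p$ pairs of vertex sets. A pair is \emph{open} from a visit to its first set up to, but excluding, the same or the next visit to its second set. Its \emph{waiting time} is the number of consecutive positions, up to the current one, at which it has been open. Horn, Thomas, Wallmeier and Zimmermann~\cite{HTWZ15} minimise the upper limit of the time average of the sum of all waiting times. They also allow non-linear penalties, which we do not treat. Their bound on the waiting times is doubly exponential in $p$.

\begin{corollary}\label{c:rr}
The optimal accumulated waiting time in a request-response game on $G$ is computable in time $(2^p|G|)^{O(p^2)}$. If it is finite, an optimal finite-memory strategy is computable in the same time, and this strategy keeps all waiting times below $(2^p|G|)^{O(p)}$.
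\end{corollary}

\begin{proof}
Use one place for each pair. If the pair is open after a step, this step creates a token on its place, and all tokens there pay $1$. Otherwise they vanish without paying. The number of tokens on a place is then the waiting time. Put $\iota=1$ on all edges. A vertex also records the open pairs, and the subset of those that have stayed open since the last earlier visit to $F$. It belongs to $F$ if this subset is empty.

Conditions (T1) and (T2) hold with $k=W=1$. In a play that is not accepting, some pair stays open forever and the payoff is $\infty$. So the algorithm returns the optimal value $\nu$. If $\nu$ is finite, take the strategy $\sigma$ from the proof of Lemma~\ref{l:min} and follow it forever. It keeps fewer than $K$ tokens by Lemma~\ref{l:key}, and it ensures $P_t\le\nu t+O(1)$.
\end{proof}

Singly exponential time is the best one can expect here, since deciding the winner of a request-response game is already \EXPT-hard~\cite{CHH11}.

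\subsection{Unbounded idle width}

\Para{Proof overview.}
\begin{enumerate}
\item We introduce counter programs with an exact and a noisy semantics. In the noisy one, Min may lose a little in every assignment. Exponentials and logarithms can still be computed roughly (Lemma~\ref{l:macros}).
\item From a two-counter machine we build a program. If the machine does not halt, Min wins the program with exact arithmetic. If it halts, Max wins despite the noise (Lemma~\ref{l:program}).
\item We simulate the program by a game of $\A_{10}$, in which a counter is the logarithm of a number of pending requests (Lemma~\ref{l:arena}).
\end{enumerate}

\Para{Programs.}
A \emph{program} is a finite graph with an initial node and a terminal node $\exit$, which Min wants to reach. Each other node belongs to Min or to Max. An edge that leaves a node of Min may carry an \emph{assignment} $x:=y+\delta$, where $x,y$ are counters and $\delta\in\{-1,0,1\}$, or a \emph{test} $y=0$. Other edges carry no instruction.
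\begin{itemize}
\item In the \emph{exact semantics}, counters are natural numbers. An assignment sets $x$ to $\max(y+\delta,0)$. A test can be taken only if $y=0$.
\item In the \emph{noisy semantics}, counters are non-negative reals. In an assignment, Min chooses any new value of $x$ that is at least $y+\delta-0.1$. A test can be taken only if $y\le0.1$.
\end{itemize}
We use six \emph{main counters} $x_i,\bar x_i$ for $i=1,2,3$, two auxiliary counters $u,u'$, and a counter $o$ that is initially $0$ and is never assigned. We write ``\textbf{while} $y$ \textbf{do} $\beta$'' for a node at which Min either takes the test $y=0$ and leaves, or executes $\beta$ and returns. We define the following macros:
\begin{align*}
\Double(x):\ & u':=x;\ x:=o;\ \textbf{while } u' \textbf{ do } (u':=u'-1;\ x:=x+1;\ x:=x+1)\\
\Half(u):\ & u':=u-1;\ u:=o;\ \textbf{while } u' \textbf{ do } (u':=u'-1;\ u':=u'-1;\ u:=u+1)\\
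\Exp(x):\ & u:=x;\ x:=o+1;\ \textbf{while } u \textbf{ do } (u:=u-1;\ \Double(x))\\
\Log(x):\ & \text{Min may take the test $x=0$ and go to $\exit$; otherwise}\\
 & u:=x;\ \Half(u);\ x:=o;\ \textbf{while } u \textbf{ do } (\Half(u);\ x:=x+1)\\
\Clip(x,y):\ & \text{Min may execute } x:=y.
\end{align*}
Logarithms are binary unless a base is shown.

\begin{lemma}\label{l:macros}
Let $x,y$ be main counters.
\begin{enumerate}
\item In the exact semantics, Min can make $\Exp(x)$ set $x$ to $2^x$, and $\Clip(x,y)$ set $x$ to $\min(x,y)$. She can make $\Log(x)$ reach $\exit$ if $x=0$, and set $x$ to $\lfloor\log x\rfloor$ otherwise.
\item In the noisy semantics, suppose that $x,y\ge2^{12}$. Then these macros do not reach $\exit$. If they finish, the new value of $x$ is at least $2^{x/4}$ for $\Exp$, at least $(\log x)/4$ for $\Log$, and at least $\min(x,y)/4$ for $\Clip$.
\end{enumerate}
\end{lemma}

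\begin{proof}
\textbf{Proof of (1).} Min leaves each loop as soon as she can. Then $\Double$ computes $2x$ and $\Half$ computes $\lfloor u/2\rfloor$, and the claims follow. In $\Clip$ she executes the assignment iff $y<x$.

\textbf{Proof of (2).} A decrement subtracts at most $1.1$, and an increment adds at least $0.9$. So the loop of $\Double$ runs at least $(x-0.2)/1.1$ times. Its result is at least $1.8(x-0.2)/1.1$, which is at least $1.25x$ for $x\ge0.9$. The loop of $\Exp$ also runs at least $(x-0.2)/1.1$ times, and it starts from a value of at least $0.9$. Its result is therefore at least $0.9\cdot1.25^{(x-0.2)/1.1}$. Since $(\log1.25)/1.1>0.29$, this exceeds $2^{x/4}$ for $x\ge2^{12}$.

The result of $\Half$ is at least $0.9(u-1.2)/2.2$, which is at least $u/4$ for $u\ge4$. Suppose that the loop of $\Log$ runs $j$ times. Then $j+1$ calls of $\Half$ take $u$ from at least $x/2$ to less than $4$. Hence $(x/2)\,4^{-(j+1)}<4$, that is, $j>(\log x-5)/2$. The result is at least $0.9j$, which exceeds $(\log x)/4$ for $x\ge2^{12}$. The test that leads to $\exit$ cannot be taken, and the bound for $\Clip$ is immediate.
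\end{proof}

\Para{Two-counter machines.}
A machine is a finite graph with an initial and a final state, whose transitions are labelled $\mathit{inc}_i$, $\mathit{dec}_i$ or $\mathit{zero}_i$ for $i=1,2$. Its counters start at $0$. A step $\mathit{dec}_i$ is \emph{legal} if counter $i$ is positive, a step $\mathit{zero}_i$ is legal if it is zero, and increments are always legal. The machine \emph{halts} if some path of legal steps leads from the initial to the final state. This is undecidable~\cite{Minsky67}. We may assume that exactly the non-final states have outgoing transitions, and that such a legal path ends with both counters zero.

\para{Key ideas.}
Large counters always help Max, so he cannot be forced to keep a counter small. We therefore store a machine counter as the difference between the tower heights of $x_i$ and $\bar x_i$. Legal steps preserve the sum of all heights, and an illegal step lowers it by at least $8$. Reaching the final state is rewarded with $6$. The reward cannot pay for an illegal step, but for large values it pays for any fixed amount of noise.

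\begin{lemma}\label{l:program}
From a two-counter machine $\cM$ one can compute a program with these properties.
\begin{enumerate}
\item If $\cM$ does not halt, then in the exact semantics Min can force $\exit$ from every initial valuation.
\item If $\cM$ halts, then there is a number $\theta>0$ such that in the noisy semantics Max can avoid $\exit$ from every initial valuation with $x_1\ge\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Shift(x,y)$ stand for $\Exp(x);\Log(y)$. The program copies $x_1$ to the other five main counters, and then repeats the following four stages forever.
\begin{description}
\item[(S1)] For $i=1,2$, execute $\Clip(x_i,\bar x_i)$ and then $\Clip(\bar x_i,x_i)$.
\item[(S2)] Max picks transitions of $\cM$ one by one, from the initial state until the final state is reached. For each of them, execute $\Shift(x_3,\bar x_3)$, followed by:
\begin{itemize}
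\item for $\mathit{inc}_i$, four calls of $\Shift(x_i,\bar x_i)$;
\item for $\mathit{dec}_i$, four calls of $\Shift(\bar x_i,x_i)$ and then $\Clip(\bar x_i,x_i)$;
\item for $\mathit{zero}_i$, a call of $\Clip(x_i,\bar x_i)$.
\end{itemize}
\item[(S3)] Execute $\Shift(\bar x_3,x_3)$ as many times as Max wishes.
\item[(S4)] Apply $\Exp$ to each of the six main counters.
\end{description}

\textbf{Proof of (1).} Min plays as in Lemma~\ref{l:macros}(1). Suppose that $\exit$ is never reached. Define the \emph{height} by $\hgt(0)=0$ and $\hgt(x)=1+\hgt(\lfloor\log x\rfloor)$ for $x\ge1$. This function is non-decreasing. Each $\Exp$ raises a height by $1$, each $\Log$ lowers it by $1$, and $\Clip$ takes the minimum of two heights. Let $\Phi\ge0$ be the sum of the six heights. Then $\Shift$ preserves $\Phi$, $\Clip$ does not increase it, and (S4) adds $6$.

Each transition in (S2) lowers $\hgt(\bar x_3)$, and each call in (S3) lowers $\hgt(x_3)$. So every stage ends. After (S1), the differences $d_i=\hgt(x_i)-\hgt(\bar x_i)$ are $0$ for $i=1,2$. As long as Max picks legal steps, $d_i$ is $8$ times the value of counter $i$ of $\cM$.

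Since $\cM$ does not halt, stage (S2) contains a first illegal step. If it is $\mathit{zero}_i$, then $d_i\ge8$, and $\Clip$ lowers $\Phi$ by $d_i$. If it is $\mathit{dec}_i$, then the four shifts make $d_i=-8$, and $\Clip$ lowers $\Phi$ by $8$. So every pass through the four stages lowers $\Phi$ by at least $2$. This cannot go on forever.

\textbf{Proof of (2).} Fix a legal halting path, of length $\tau$. In every pass, Max picks this path in (S2) and makes $\tau$ calls in (S3). Let $\ell$ be the number of calls of $\Exp$, $\Log$ and $\Clip$ in one pass.

For the analysis, give each main counter a \emph{level}. It is $J=4\tau$ at the start of a pass. A call of $\Exp$ raises it by $1$, a call of $\Log$ lowers it by $1$, and $\Clip$ leaves it unchanged. The machine counters never exceed $\tau$, so levels stay non-negative. Since the path is legal, $\Clip(x,y)$ is called only when the level of $x$ is at most that of $y$. At the end of the pass all six levels are $J+1$.

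Put $E(z)=2^z$, and choose $a$ so large that $a/4^\ell\ge2^{12}$ and $E(a/4^\ell)\ge a$. For $z\ge3$ we have $E(z/4)\le E(z)/4$. By induction on $j$,
\begin{equation}\label{e:tower}
E^j(z/4)\le E^j(z)/4\qquad\text{for all } j\ge0 \text{ and } z\ge3 .
\end{equation}
Suppose that all main counters are at least $E^J(a)$ when a pass starts. We claim that after $i$ calls, a main counter of level $j$ is at least $E^j(a/4^i)$.

Assume this for some $i<\ell$, and put $z=a/4^i$. All main counters are at least $2^{12}$, so Lemma~\ref{l:macros}(2) applies to the next call, which does not reach $\exit$. Let its first argument have level $j$. If the call finishes, the result is at least $E(E^j(z)/4)$ for $\Exp$, at least $E^{j-1}(z)/4$ for $\Log$, and at least $E^j(z)/4$ for $\Clip$. In each case \eqref{e:tower} gives the claim for $i+1$. The other main counters do not change.

At the end of the pass, all main counters are therefore at least $E^{J+1}(a/4^\ell)\ge E^J(a)$, and the argument repeats. We can take $\theta=E^J(a)+1$.
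\end{proof}

\Para{The arena.}
Fix an integer $R\ge2$, and put $M=(2R)^{10}$ and $C=2RM$. From the program of Lemma~\ref{l:program} we build a finite arena over the alphabet of $\A_{10}$. Nine request types are assigned to the nine counters, and the tenth is \emph{spare}. The current assignment is stored in the vertex. If $n_x$ requests of the type of $x$ are pending, the counter $x$ has the value $\log_M n_x$. To \emph{charge} $c$ to a type means to emit its tick $c$ times, so that each pending request of this type collects weight $c$. Moves that emit nothing else emit~$\#$.

\para{Proposals.}
The arena follows the graph of the program. When Min takes an edge $x:=y+\delta$, she emits $j\ge1$ requests of the spare type, with $j$ of her choice. Max then answers this \emph{proposal}.
\begin{itemize}
\item If he \emph{rejects}, $M^{\delta+1}$ is charged to the type of $y$, the spare type is granted, and the play returns to the point before the proposal.
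\item If he \emph{accepts}, $C$ is charged to the spare type and the type of $x$ is granted. These two types then swap roles, and the program moves on.
\end{itemize}
A test $y=0$ is a proposal with $\delta=0$ and $j=1$. If it is accepted, the spare type is charged $C$ and granted, and no types are swapped.

\para{Epochs.}
A play is divided into epochs. An epoch begins with one request for $x_1$, followed by a \emph{growth phase}. In this phase Max repeatedly chooses between demanding a proposal $x_1:=x_1+1$ and starting the program. Accepted proposals of the growth phase are \emph{not} charged $C$. When the program starts, $2C$ is charged to $x_1$, and each other counter receives one request and is charged $C$.

Before any proposal, Min may \emph{escape}. If she does so in the growth phase, $2C$ is first charged to $x_1$. Then all types are granted and a new epoch begins. At $\exit$, all types are granted and the arena emits $(r_1g_1)^\omega$, so that the play has value $0$.

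\para{Intuition.}
Rejecting a proposal that is too small produces a high average, and rejecting a large enough one produces a low average. Max can repeat the rejection, so this matters however small the numbers are compared with the past. Escapes stop him from winning by rejecting forever. They do not help Min otherwise, because accepted requests are charged at the high rate $C$.

\begin{lemma}\label{l:arena}
If $\cM$ does not halt, Min has a strategy under which every play has value at most $2M$. If $\cM$ halts, Max has a strategy under which every play has value at least $C=R\cdot2M$.
\end{lemma}

\begin{proof}
\textbf{The machine does not halt.}
In an assignment, Min proposes $j=\max(M^\delta n_y,1)$. The counters then obey the exact semantics. In the program she follows the strategy of Lemma~\ref{l:program}(1), and she repeats a proposal if it is rejected. She takes a test $y=0$ only if $n_y=1$. So a rejected proposal of size $j$ always adds weight $M^{\delta+1}n_y\le Mj$. She escapes whenever this would leave the total weight collected so far at most $2M$ times the number of requests so far.

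If she escapes infinitely often, then every request is granted. At each escape all slaves have terminated and their average is at most $2M$. So the value is at most $2M$.

Otherwise there is a last epoch. It cannot end in an infinite sequence of rejections, because these add weight at most $M$ per request and would eventually trigger an escape. If the program is started in this epoch, it therefore keeps advancing and reaches $\exit$. The value is then $0$.

In the remaining case, the growth phase lasts forever and has infinitely many accepted proposals. Each of them grants the previously pending requests, so the run is accepting. Consider the moment just before such a proposal. The slaves invoked so far will collect no further weight. All weight collected in this epoch came from rejections, at most $M$ per request. So the averages at these moments have upper limit at most $M$, and the value is at most $M$.

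\textbf{The machine halts.}
Max accepts a proposal iff $M^{\delta+1}n_y<Cj$. Since $C=M^{1.1}$, this means that $\log_M j>\log_M n_y+\delta-0.1$. So the accepted assignments and tests obey the noisy semantics. In the growth phase, each accepted proposal at least doubles $n_{x_1}$. Max starts the program as soon as $n_{x_1}\ge M^\theta$, and he then follows the strategy of Lemma~\ref{l:program}(2). Hence $\exit$ is never reached.

Consider a resulting play whose run is accepting; all others have value $\infty$. Every proposal in it is finite, as its requests must be granted. Every growth phase ends, because Max accepts only boundedly many proposals in it and the requests of $x_1$ must be granted. We show that for every $i$,
\begin{equation}\label{e:prefix}
v_1+\dots+v_i\ \ge\ C\,(i-2M^\theta).
\end{equation}
There are three kinds of requests among the first $i$, and we pay for them from disjoint charges.
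\begin{itemize}
\item \emph{Requests in rejected proposals.} A rejected proposal of size $j$ causes total weight at least $Cj$. This weight is collected by requests issued \emph{before} the proposal. So it counts in the left side of~\eqref{e:prefix} as soon as one request of the proposal is among the first $i$.
\item \emph{The first request of an epoch, and the accepted requests of its growth phase.} These form successive generations, each at least twice as large as the previous one. Every request of the last generation is charged $2C$, which pays $C$ for each request of all generations. If $i$ falls inside the growth phase, those requests of the last generation that are among the first $i$ still pay for themselves. The earlier generations each have fewer than $M^\theta$ requests, so together they have fewer than $2M^\theta$.
\item \emph{All other requests.} Each of them is itself charged $C$.
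\end{itemize}
This proves~\eqref{e:prefix}, so the value of the play is at least $C$.
\end{proof}

All these games have a finite value, because Min can ensure $2C$ by always escaping at once. The automaton does not depend on $\cM$ or on $R$. Since halting is undecidable, Lemma~\ref{l:arena} gives our main negative result.

\begin{theorem}\label{th:neg}
Let $R\ge2$ be an integer and let $\lambda=2(2R)^{10}$. No algorithm, given an arena $G$, distinguishes the case that Min can ensure a value of at most $\lambda$ in $(G,\A_{10})$ from the case that Max can ensure a value of at least $R\lambda$. Consequently, the threshold problem for deterministic $\LS$-automata is undecidable, and the value cannot be computed within any constant factor or any constant additive error. This holds for the fixed automaton $\A_{10}$, which has a one-state master, two-state slaves and weights $0$ and $1$, and for games whose value is finite.
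\end{theorem}

\begin{remark}
Two cases remain open. The proof of Theorem~\ref{th:neg} uses the lower limit in the semantics, which is the definition in~\cite{width}, and it does not settle the variant with the upper limit. Theorem~\ref{th:pos} uses non-negative weights, and it does not settle games of bounded width whose slaves have negative weights.
\end{remark}

\end{document}
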